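# A filled Hall strip replaces pair density waves and vortices in an elongated two-component Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study attractive spin-1/2 fermions in the lowest Landau level of an elongated trap, without any mean-field approximation. Bogoliubov–de Gennes theory predicts that a growing interaction parameter $\alpha$ produces pair density waves and then vortex lattices. We prove that the ground state instead approaches a strip of completely filled Landau level. An operator inequality gives the equation of state in closed form, with explicit errors that are exponentially small away from the vacuum boundary. It also places that boundary at chemical potential $-\sqrt\pi\alpha+(3\alpha/2)^{2/3}$, to within $5/6$, for every $\alpha$. Appreciable pairing is confined to a bounded region of the phase diagram. At the parameters where a triangular vortex lattice was predicted, the pair fraction is below $2\times10^{-14}$.

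*Introduction —* A Fermi superfluid responds to moderate rotation by forming a vortex lattice [1]. Its fate is less clear when the effective magnetic field forces every atom into the lowest Landau level. Here we answer this question for a gas in a channel, by deriving upper and lower bounds on the many-body energy that nearly coincide.

Bosons in this geometry develop density waves and rows of vortices [2], and a related instability has been observed [3]. Wei and Mueller [4] treated the fermionic problem with the Bogoliubov–de Gennes (BdG) equations, keeping the pairing channel alone. They found a similar sequence: a uniform superfluid, a pair density wave, a vortex row, and a vortex lattice. We study the same Hamiltonian and show that its true phase diagram is different.

Work in other geometries has indicated that pairing has a strong competitor. Möller and Cooper [5] found from a weak-coupling parquet calculation in three dimensions that layers with filling factor $\nu=2$ are favored over superfluidity. Closest to our result, Möller, Jolicoeur and Regnault [6] diagonalized small untrapped systems on a sphere and observed phase separation into compact $\nu=2$ droplets. The idea that attraction fills the Landau level is due to these authors. We give a proof for a trapped gas of infinite length, together with its edge energy, its phase boundary, and bounds on its pairing and correlation functions.

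Our method combines familiar ingredients. Writing a projected attraction as a squared spin density is standard for flat bands [7]. Completing a square to isolate a boundary term is Bogomolny's idea [8]. Positivity of squared particle-hole operators [9] underlies recent numerical lower bounds for quantum Hall energies [10]. In the present problem these ingredients give an analytic bound that is saturated up to exponentially small terms.

*Model —* Fermions of mass $m$ and scattering length $a_s<0$ move in a channel of length $L$, periodic along $x$. The trap frequencies are $\omega_y,\omega_z$, and the cyclotron frequency is $\omega_c\gg\omega_y$. Following Ref. [4], we set $\tilde\omega_c=(\omega_c^2+\omega_y^2)^{1/2}$ and $\ell=(\hbar/m\tilde\omega_c)^{1/2}$, and measure energies in units of $\mathcal E=\hbar\omega_y^2/4\tilde\omega_c$.

*(A) Lowest Landau level —* The orbitals carry dimensionless momenta $K$, spaced by $\delta=2\sqrt2\pi\ell/L$. The projected Hamiltonian of Ref. [4] is

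$$
H=\sum_{K\sigma}(K^2-\mu)n_{K\sigma}-\alpha\delta\sum_q f^\dagger(q)f(q),\qquad
f(q)=\sum_K e^{-(K-q/2)^2/2}a_{q-K\downarrow}a_{K\uparrow},\tag{1}
$$

where $n_{K\sigma}=a^\dagger_{K\sigma}a_{K\sigma}$. The parameter $\alpha>0$ grows with the attraction and diverges in the quasi-two-dimensional limit $\omega_y\to0$. We write $U=\sqrt\pi\alpha$.

The dimensionless ground state energy per length is $\mathcal F=\delta\min\langle H\rangle$. We take $L\to\infty$ at fixed $\alpha,\mu$, and our bounds hold for both the upper and lower limits. By a ground state we mean any sequence of states with $\delta\langle H\rangle\to\mathcal F$. This includes states that break translation or number symmetry.

*(B) Commutator bound —* Let $\varphi(u)=e^{-u^2/2}/\sqrt{2\pi}$ and $\Phi(u)=\int_{-\infty}^u\varphi$. In the coordinates $X=x/\sqrt2\ell$ and $u=\sqrt2y/\ell$, with measure $dr=dX\,du/2\pi$, the projected field is

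$$
\psi_\sigma(r)=\sum_K\sqrt{\delta\,\varphi(u-K)}\;e^{iKX}a_{K\sigma}.\tag{2}
$$

In terms of the spin density $S=\psi^\dagger_\uparrow\psi_\uparrow-\psi^\dagger_\downarrow\psi_\downarrow$,

$$
H=\sum_{K\sigma}(K^2-\mu-U)n_{K\sigma}+U\int S(r)^2\,dr.\tag{3}
$$

The last term vanishes where the Landau level is empty or full. A filled region thus gains $U$ per atom, whereas an isolated pair gains at most $U/2$ per atom.

The Fourier components of $S$ do not commute, and this forces a cost at the boundary of a filled region. We show that, for every probability distribution $w$,

$$
H\ge\sum_{K\sigma}\big[K^2-\mu-U+h_w(K)\big]n_{K\sigma},\tag{4}
$$

$$
h_w(K)=\int w(c)\,h(K-c)\,dc,\qquad h(K)=2U\,\Phi(K)\Phi(-K).
$$

Equations (3) and (4) are operator relations, with corrections of at most $3U\delta$ per particle that vanish as $L\to\infty$ (*see Supplemental materials – A*).

*Phase diagram —* With $(s)_+=\max(s,0)$, define

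$$
Q=\sqrt{(\mu+U)_+},\qquad Q_c=(3\alpha/2)^{1/3},\qquad
\mathcal F_0=-\tfrac83Q^3+4\alpha=\tfrac83\,(Q_c^3-Q^3).\tag{5}
$$

The Hall strip $|\Omega\rangle$ is the Slater determinant in which both spins fill all orbitals with $|K|\le Q$. Its energy is

$$
\mathcal F_\Omega=\mathcal F_0-8\alpha\int_Q^\infty(s-Q)e^{-s^2}ds,\tag{6}
$$

so $\mathcal F\le\min(0,\mathcal F_0)$. The term $4\alpha$ represents a line tension $2\alpha$ at each edge. Suitable choices of $w$ give matching lower bounds (*see Supplemental materials – B*).

First, the vacuum boundary $\mu_c=\sup\{\mu:\mathcal F=0\}$ satisfies, for every $\alpha$,

$$
\mu_*-\tfrac56\le\mu_c\le\mu_*,\qquad \mu_*=-\sqrt\pi\alpha+(3\alpha/2)^{2/3}.\tag{7}
$$

In BdG theory atoms first appear at the two-body threshold, which lies above $-U/2$. The strip preempts that transition whenever $\alpha>18/\pi^{3/2}\approx3.23$.

The onset is abrupt. For $\mu>\mu_*$ the line density obeys $\delta\langle N\rangle\ge4Q_c(\mu-\mu_*)/(\mu-\mu_*+5/6)$. It therefore rises from zero to at least $2Q_c$ within an interval of length $5/3$ in $\mu$, however large $\alpha$ is.

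Second, throughout the $(\alpha,\mu)$ plane,

$$
0\le\min(0,\mathcal F_0)-\mathcal F\le\tfrac{10}{3}Q_c.\tag{8}
$$

At large $\alpha$ this error is negligible even compared with the edge energy.

Third, away from the vacuum boundary the error is exponentially small, and the state itself is determined. Let $\tilde n_{K\sigma}=1-\langle n_{K\sigma}\rangle$ for $|K|\le Q$ and $\tilde n_{K\sigma}=\langle n_{K\sigma}\rangle$ otherwise. Then $\eta=\delta\sum_{K\sigma}\tilde n_{K\sigma}$ is the line density of holes and particles relative to $|\Omega\rangle$. Every state satisfies

$$
\delta\langle H\rangle\ge\mathcal F_0-R+\lambda\eta^2/16.\tag{9}
$$

If $t=Q-Q_c\ge1$, one may take

$$
R=2Q_c\,e^{-(t-1/2)^2/2},\qquad\lambda=t.\tag{10a}
$$

If $\mu>-U/2$, which includes every nonempty BdG phase, one may take

$$
R=\frac{4\epsilon}{Q}\Big(1+\frac\epsilon\kappa\Big),\quad\lambda=\frac{\kappa Q}{2},\qquad
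\epsilon=\frac{\sqrt2\,\alpha}{Q}e^{-Q^2/2},\quad\kappa=1-\frac{U}{2Q^2}.\tag{10b}
$$

In either case $\mathcal F_0-R\le\mathcal F\le\mathcal F_0$. A state with energy per length $\mathcal F+\Delta\mathcal F$ has $\eta\le4\sqrt{(R+\Delta\mathcal F)/\lambda}$.

Finally, we can identify the true exponent of the correction (*see Supplemental materials – C*). There are absolute constants $C$ and $Q_0$ such that, for $\mu\ge0$ and $Q\ge Q_0$,

$$
\alpha Q^{-2}e^{-Q^2}\le\mathcal F_0-\mathcal F\le C\alpha(1+\alpha)e^{-Q^2}.\tag{11}
$$

In this regime ground states have $\eta\le C(1+\alpha)e^{-Q^2/2}$.

*Pair fraction —* Wei and Mueller measure pairing by $P=2N_{\rm pair}/\langle N\rangle$, where $N_{\rm pair}=\sum_{KK'}|\langle a_{K'\downarrow}a_{K\uparrow}\rangle|^2$. This quantity vanishes trivially at fixed particle number, so we bound it in arbitrary states (*see Supplemental materials – D*):

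$$
P\le\frac{\eta}{4Q-\eta}\quad(\text{if }\eta<4Q),\qquad\qquad
P\le\frac4U\Big(Q^2+\frac{\langle H\rangle}{\langle N\rangle}\Big).\tag{12}
$$

The two bounds are complementary. Consider ground states of nonzero density. For $Q\le2Q_c$ the second gives $P\le16Q_c^2/U$. For $Q\ge2Q_c\ge2$, Eq. (10a) gives $\eta\le4\sqrt2\,e^{-(Q_c-1/2)^2/4}$, and the first applies. Hence

$$
\sup_\mu P=O(\alpha^{-1/3})\qquad(\alpha\to\infty).\tag{13}
$$

For bounded $\alpha$, Eq. (10a) also gives $P\to0$ uniformly as $\mu\to\infty$, and the system is empty for $\mu<-U$. For any $p>0$, the region where $P\ge p$ is therefore bounded. In particular, at large $\alpha$ there is no dilute molecular condensate with $P\approx1$.

*Vortex lattice —* A small $\eta$ also excludes a fluctuating vortex lattice that would show up only in correlation functions. Let $O$ be a product of $k$ fields $\psi,\psi^\dagger$ at arbitrary points. Then

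$$
\overline{\big|\langle O\rangle-\langle\Omega|O|\Omega\rangle\big|}\le C_k\sqrt\eta.\tag{14}
$$

The bar averages over a common translation of the points along $x$, and $C_k$ depends only on $k$ (*see Supplemental materials – D*).

In $|\Omega\rangle$ the pair amplitude is zero and all correlations are those of free fermions. The density per spin is $\Phi(u+Q)-\Phi(u-Q)$, independent of $x$. Any pair density wave or vortex pattern must therefore have an amplitude that vanishes with $\eta$.

The BdG functional of Ref. [4] misses the strip because it omits the Hartree energy. Its minimum satisfies

$$
\mathcal F_{\rm BdG}\ge-\frac{16}{15U}\,(\mu+U/2)_+^{5/2}.\tag{15}
$$

As $\alpha\to\infty$ at fixed $\mu$, it captures at most a fraction $1/(10\sqrt2)\approx7\%$ of the true energy.

The table evaluates Eqs. (5), (10b), (12) and (15). Its last row is the point at which Ref. [4] displays a triangular vortex lattice.

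| $(\alpha,\mu)$ | $\mathcal F_0$ (rounded) | $\mathcal F_0-\mathcal F$ at most | $P$ at most | $\mathcal F_{\rm BdG}$ at least |
|---|---|---|---|---|
| $(5,0)$ | $-50.35$ | $0.041$ | $0.09$ | $-5.0$ |
| $(10,0)$ | $-158.99$ | $5\times10^{-4}$ | $0.005$ | $-14.1$ |
| $(65,2)$ | $-3123.86$ | $2\times10^{-25}$ | $2\times10^{-14}$ | $-254$ |

*Observation —* Rapidly rotating gases have been prepared in Landau-gauge orbitals and imaged in situ [3,11]. In such an image the strip would appear as a plateau of areal density $1/\pi\ell^2$ and width $\sqrt2\,Q\ell$. A photoassociation signal would show no appreciable periodic structure along the channel.

The projection in Eq. (1) requires $Q^2\mathcal E$ and $U\mathcal E$ to be small compared with $\hbar\tilde\omega_c$ and $\hbar\omega_z$. Here $U\mathcal E=\hbar\tilde\omega_c|a_s|/(\sqrt{2\pi}\,d_z)$, with $d_z=(\hbar/m\omega_z)^{1/2}$. Both energies can be held fixed while $\alpha$ is increased by lowering $\omega_y$. Our results do not address Landau level mixing, or the vortex lattices seen when many levels are occupied [1].

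*Summary —* We have determined the energy, the vacuum boundary and the equal-time correlations of an elongated attractive Fermi gas in the lowest Landau level, with rigorous error bounds. A filled Hall strip takes the place of the predicted vortex lattice.

Three questions remain open. Our bounds are not tight when both $\alpha$ and $|\mu|$ are of order one or smaller, where a paired liquid is expected. They do not prove that the onset at $\mu_c$ is strictly discontinuous at finite $\alpha$. They also allow exponentially weak pairing between the two edges, of the Luther–Emery type [12].

## Supplemental materials

### A – Derivation of the operator inequality

For $K_1+K_2=K_3+K_4=q$, a Gaussian integral gives

$$
\int du\prod_{i=1}^4\sqrt{\varphi(u-K_i)}=\frac{1}{2\sqrt\pi}\,e^{-(K_1-q/2)^2/2-(K_3-q/2)^2/2}.
$$

With $n_\sigma(r)=\psi_\sigma^\dagger\psi_\sigma$ and $0\le X<2\pi/\delta$, it follows that

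$$
\int n_\uparrow n_\downarrow\,dr=\frac{\delta}{2\sqrt\pi}\sum_qf^\dagger(q)f(q).\tag{16}
$$

The interaction in Eq. (1) is thus $-2U\int n_\uparrow n_\downarrow\,dr$.

Let $z(u)=\{\psi_\sigma,\psi^\dagger_\sigma\}=\delta\sum_K\varphi(u-K)$. Then $n_\sigma^2=zn_\sigma$, so $S^2=z(n_\uparrow+n_\downarrow)-2n_\uparrow n_\downarrow$. A Riemann sum differs from its integral by at most $\delta$ times the total variation of the integrand, so $|z-1|\le\delta$. Since $\int(n_\uparrow+n_\downarrow)dr=N$, Eq. (3) holds with error at most $U\delta N$.

Next write $S=\delta\sum_pe^{-ipX}s_p(u)$, where, with $\sigma=\pm1$,

$$
s_p=\sum_{K\sigma}\sigma\sqrt{\varphi(u-K)\varphi(u-K-p)}\;a^\dagger_{K+p,\sigma}a_{K\sigma}=s_{-p}^\dagger.
$$

Then

$$
\int S^2dr=\delta\int du\Big[s_0^2+\sum_{p>0}\big(s_p^\dagger s_p+s_ps_p^\dagger\big)\Big].
$$

Both $s_p^\dagger s_p$ and $s_ps_p^\dagger$ are nonnegative. For any real $c$ we therefore have

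$$
s_p^\dagger s_p+s_ps_p^\dagger\ge\operatorname{sgn}(u-c)\,[s_p^\dagger,s_p].\tag{17}
$$

Because $\sigma^2=1$, the commutator is the same for both spins:

$$
[s_p^\dagger,s_p]=\sum_{K\sigma}\varphi(u-K)\varphi(u-K-p)\,(n_{K\sigma}-n_{K+p,\sigma}).
$$

Dropping $s_0^2$ and collecting the coefficient of $n_{K\sigma}$ gives

$$
\int S^2dr\ge\sum_{K\sigma}n_{K\sigma}\int du\,\operatorname{sgn}(u-c)\,\varphi(u-K)\;\delta\sum_{K'}\operatorname{sgn}(K'-K)\,\varphi(u-K').
$$

The factor $\delta\sum_{K'}(\cdots)$ equals $2\Phi(u-K)-1$ to within $2\delta$. An antiderivative of $\varphi\,(2\Phi-1)$ is $-\Phi(1-\Phi)$, so the $u$ integral equals $2\Phi(K-c)\Phi(c-K)$ to within $2\delta$. Averaging over $c$ with weight $w$ proves Eq. (4), with total error at most $3U\delta N$.

Equation (4) shows that $\delta\langle N\rangle$ is bounded whenever $\delta\langle H\rangle$ is bounded above. The errors therefore drop out of the energy per length, and we omit them below.

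### B – Energy and phase boundary

*Upper bound.* The energy of the strip is

$$
\mathcal F_\Omega=2\int_{-Q}^Q(K^2-\mu)\,dK-\alpha\int_{-Q}^Q\!\int_{-Q}^Qe^{-(K-K')^2/4}dK\,dK'.
$$

The double integral equals $4\sqrt\pi\,Q\operatorname{erf}Q-4(1-e^{-Q^2})$, which gives Eq. (6).

*General lower bound.* Integration by parts gives

$$
\int\Phi(K)\Phi(-K)\,dK=\frac1{\sqrt\pi},\qquad\int K^2\,\Phi(K)\Phi(-K)\,dK=\frac{5}{6\sqrt\pi}.
$$

Thus $\int h_w=2\alpha$, and $h/2\alpha$ is the probability density of a symmetric random variable $Z$ of variance $5/6$. In particular $\mathbb E Z_+\le\frac12\sqrt{5/6}<\frac12$.

Let $e_K=K^2-Q^2+h_w(K)$. By Eq. (4),

$$
\delta\langle H\rangle\ge\mathcal F_0-2\int_{|K|>Q}h_w\,dK+\delta\sum_{|K|>Q,\sigma}e_K\tilde n_{K\sigma}-\delta\sum_{|K|\le Q,\sigma}e_K\tilde n_{K\sigma}.
$$

For $0\le\lambda\le2Q$, define

$$
G(K)=h_w(K)+\lambda(Q-|K|)_+-(Q^2-K^2)_+.
$$

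Outside the strip, $G=h_w$ and $e_K\ge\lambda(|K|-Q)$. Inside it, $-e_K\ge\lambda(Q-|K|)-G_+$. Since $0\le\tilde n\le1$,

$$
\delta\langle H\rangle\ge\mathcal F_0-2\int G_+\,dK+\lambda\,\delta\sum_{K\sigma}\big||K|-Q\big|\,\tilde n_{K\sigma}.\tag{18}
$$

Orbitals within a distance $a$ of $\pm Q$ contribute at most $8a$ to $\eta$, so

$$
\delta\sum_{K\sigma}\big||K|-Q\big|\,\tilde n_{K\sigma}\ge\int_0^\infty(\eta-8a)_+\,da=\frac{\eta^2}{16}.\tag{19}
$$

This proves Eq. (9) for any $R\ge2\int G_+$.

*Parabolic weight.* Take $w(c)=(Q_c^2-c^2)_+/2\alpha$, which is normalized because $Q_c^3=3\alpha/2$. Then

$$
h_w(K)=\mathbb E\big(Q_c^2-(K-Z)^2\big)_+\ge Q_c^2-K^2-\tfrac56.\tag{20}
$$

For $\mu\le\mu_*-5/6$, every coefficient in Eq. (4) is nonnegative, so $\mathcal F=0$. For $\mu>\mu_*$ we have $\mathcal F\le\mathcal F_0<0$. This proves Eq. (7).

Now use a ground state at $\mu>\mu_*$ as a trial state at $\mu_*-5/6$. This gives

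$$
(\mu-\mu_*+\tfrac56)\,\delta\langle N\rangle\ge-\mathcal F_0\ge4Q_c(\mu-\mu_*),
$$

which is the stated density bound.

For $Q\ge Q_c$ and $\lambda=0$, we have $G\le h_w-(Q_c^2-K^2)_+$. The right side integrates to zero. By Eq. (20), its negative part is at most $5/6$ and is supported in $[-Q_c,Q_c]$. Hence $2\int G_+\le10Q_c/3$, which proves Eq. (8) for $\mu\ge\mu_*$. The case $\mu<\mu_*$ follows because $\mathcal F$ is nonincreasing in $\mu$.

To obtain Eq. (10a), take $\lambda=t\ge1$. By symmetry we need only consider $K\ge0$. For $K\le Q_c$,

$$
h_w\le Q_c^2-K^2+2Q_c\,\mathbb EZ_+\le Q_c^2-K^2+Q_c,
$$

so $G\le Q_c^2+Q_c+tQ-Q^2=Q_c(1-t)\le0$.

For $K=Q_c+s$ with $s\ge0$, the tangent bound $Q_c^2-c^2\le2Q_c(Q_c-c)$ gives $h_w\le2Q_c\,\mathbb E(Z-s)_+\le Q_c$. Also $G=h_w-(t-s)_+(2Q_c+s)$. Thus $G\le0$ for $s\le s_0=t-\frac12$, and $G\le h_w$ beyond. Using $\Phi(-s_0-y)\le e^{-s_0^2/2}\Phi(-y)$ for $y\ge0$, we find

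$$
2\int G_+\le4Q_c\,\mathbb E(Z-s_0)_+^2\le4\sqrt\pi\,Q_c\,e^{-s_0^2/2}\int_0^\infty y^2\Phi(-y)\,dy=\tfrac{4\sqrt2}{3}\,Q_c\,e^{-s_0^2/2}.
$$

This proves Eq. (10a).

*Point weight.* Concentrate $w$ at $c=0$, so that $h_w=h$. We have

$$
h(K)=\frac{2U}{\pi}\int_0^1\frac{e^{-K^2(1+s^2)/2}}{1+s^2}\,ds,
$$

since both sides equal $U/2$ at $K=0$ and have the same derivative. The Gaussian tail bound gives $h(Q)\le2U\varphi(Q)/Q=\epsilon$.

For $K\ge Q$ the integral representation gives $h\le\epsilon\,e^{-(K^2-Q^2)/2}$, so $\int_Q^\infty h\le\epsilon/Q$. It also shows that $h$ is convex in $K^2$, so

$$
h(K)\le\epsilon+(1-\kappa)(Q^2-K^2)\qquad(|K|\le Q).\tag{21}
$$

With $\lambda=\kappa Q/2$ we obtain $G\le\epsilon-\lambda(Q-|K|)$ inside the strip. Therefore $2\int G_+\le4\epsilon/Q+2\epsilon^2/\lambda$, which is Eq. (10b).

### C – The sharp exponent

Here $\mu\ge0$, so $U\le Q^2$ and $\kappa\ge\frac12$. We take $Q$ large, and $C$ denotes absolute constants. The left inequality in Eq. (11) follows from Eq. (6), because $\mathcal F_0-\mathcal F_\Omega\sim2\alpha Q^{-2}e^{-Q^2}$.

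For the right inequality, split $\psi=\psi_<+\psi_I+\psi_>$ into the zones $K<-Q$, $|K|\le Q$ and $K>Q$. Define

$$
b=\sum_\sigma\sigma\,\psi^\dagger_{<\sigma}\psi_{I\sigma}\quad(u>0),\qquad
b=\sum_\sigma\sigma\,\psi^\dagger_{>\sigma}\psi_{I\sigma}\quad(u<0).
$$

This operator moves an atom across the more distant edge. Set $S'=S-b-b^\dagger$ and $Y=\int(S^2-S'^2)\,dr$.

We repeat the argument of Sec. A for $S'$, with $c=0$. For $u>0$ the components of $S'$ that lower $K$ annihilate $|\Omega\rangle$. For $u<0$ the components that raise $K$ do so, and $s_0|\Omega\rangle=0$ everywhere. The resulting inequality is therefore an equality in $|\Omega\rangle$.

The commutators remain diagonal in $K$. The deleted terms change $h(K)$ by at most $CU\Phi(-Q)\le C\alpha e^{-Q^2/2}$. Subtracting expectation values in $|\Omega\rangle$ and using Eq. (21),

$$
\delta\langle H\rangle-\mathcal F_\Omega\ge\frac Q2\,\delta\sum_{K\sigma}\big||K|-Q\big|\,\tilde n_{K\sigma}-C\alpha e^{-Q^2/2}\eta+U\delta\big(\langle Y\rangle-\langle Y\rangle_\Omega\big).\tag{22}
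$$

Call $|K|\le Q-1/Q$ the core, and let $\eta_c$ be its contribution to $\eta$. Splitting the first term of Eq. (22) in half and using Eq. (19) shows that it is at least $Q\eta^2/64+\eta_c/4$.

To estimate $Y$ it suffices, by reflection, to treat $u>0$. There $S^2-S'^2$ is a sum of a fixed number of monomials. Each has two creation and two annihilation fields, and at least one field from the zone $<$. Split $\psi_I$ into its core part and the remainder. Every field has norm at most $C$, and

$$
\|\psi_<\|\le Ce^{-(Q+u)^2/4},\qquad\|\psi_{\text{non-core}}\|\le Ce^{-(Q-u)_+^2/4}.\tag{23}
$$

Apply Wick's theorem relative to $|\Omega\rangle$. The fully contracted terms give $\langle Y\rangle_\Omega$.

In a term with one contraction, the contracted fields belong to the same zone. After integration over $X$, the remaining two must also share a zone, and they give an operator diagonal in $K$. One of these two pairs lies in the zone $<$, which has weight at most $Ce^{-Q^2/2}$ in $u>0$. Such terms contribute at most $Ce^{-Q^2/2}\eta$ to $\delta|\langle Y\rangle-\langle Y\rangle_\Omega|$.

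In a normal-ordered quartic term, any particle or hole annihilator can be anticommuted to the far right, and any creator to the far left. We then apply the Cauchy–Schwarz inequality and bound the other fields by their norms. There are three cases.

1. *Three core fields.* These include both a hole creator and a hole annihilator. Moving both outward gives a contribution of at most $Ce^{-Q^2/4}\eta_c$.

2. *One or two core fields.* Move one core field outward. The rest include a field from the zone $<$ and another non-core field. The contribution is at most
$$
C\sqrt{\eta_c}\,\Big(\int_0^\infty e^{-(Q+u)^2/2-(Q-u)_+^2/2}du\Big)^{1/2}\le Ce^{-Q^2/2}\sqrt{\eta_c}.
$$

3. *No core field.* Move a field from the zone $<$ outward. The $X$ average of $\langle\psi_<^\dagger\psi_<\rangle$ is at most $e^{-(Q+u)^2/2}\eta$. The contribution is at most
$$
C\sqrt\eta\int_0^\infty e^{-(Q+u)^2/4-3(Q-u)_+^2/4}du\le Ce^{-3Q^2/4}\sqrt\eta,
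$$
where the integrand peaks at $u=Q/2$.

Collecting these estimates,

$$
\delta\langle H\rangle-\mathcal F_\Omega\ge\frac{Q\eta^2}{64}+\frac{\eta_c}{4}-C\alpha\Big(e^{-Q^2/2}\eta+e^{-Q^2/4}\eta_c+e^{-Q^2/2}\sqrt{\eta_c}+e^{-3Q^2/4}\sqrt\eta\Big).
$$

Since $\alpha\le Q^2$, we have $C\alpha e^{-Q^2/4}\le1/8$ for large $Q$. Young's inequality, applied to the other three error terms, yields

$$
\delta\langle H\rangle-\mathcal F_\Omega\ge\frac{\eta^2}{128}-C\big(\alpha^2+\alpha^{4/3}\big)e^{-Q^2}.
$$

Together with Eq. (6) and $\mathcal F\le\mathcal F_\Omega$, this proves Eq. (11) and the accompanying bound on $\eta$.

### D – Pairing and correlation functions

*First bound in Eq. (12).* Regard $\chi_{KK'}=\langle a_{K'\downarrow}a_{K\uparrow}\rangle$ as a two-body wave function, so that $N_{\rm pair}=\|\chi\|^2$. For each $K$ there is a normalized spin-down annihilator $d$ with $\sum_{K'}|\chi_{KK'}|^2=|\langle d\,a_{K\uparrow}\rangle|^2$.

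Since $d\,a_{K\uparrow}=(1-n_{K\uparrow})\,d\,a_{K\uparrow}\,n_{K\uparrow}$, this is at most $\langle n_{K\uparrow}\rangle(1-\langle n_{K\uparrow}\rangle)$. Adding the same bound with the spins exchanged,

$$
2N_{\rm pair}\le\sum_{K\sigma}\langle n_{K\sigma}\rangle\big(1-\langle n_{K\sigma}\rangle\big)\le\eta/\delta.\tag{24}
$$

The claim follows from $\delta\langle N\rangle\ge4Q-\eta$.

*Second bound in Eq. (12).* We set $z=1$, at a cost $O(\delta)$ per particle. Let $\Pi_r$ project onto the orbital annihilated by $\psi(r)$, so that $\int\Pi_r\,dr=1$. The states $f^\dagger(q)|0\rangle$ are orthogonal, with squared norm $\sqrt\pi/\delta$. Equation (16) therefore gives $\int\Pi_r\otimes\Pi_r\,dr\le\frac12$, and hence

$$
\int\big\|\big(\Pi_r\otimes(1-\Pi_r)\big)\chi\big\|^2dr\ge\tfrac12N_{\rm pair}.\tag{25}
$$

The integrand equals $|\langle d\,\psi_\uparrow(r)\rangle|^2$ for some normalized spin-down mode $d$ orthogonal to $\psi_\downarrow(r)$.

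Let $p_0,p_\uparrow,p_\downarrow,p_2$ be the probabilities of the four occupations of the orbital at $r$. The operator $d\,\psi_\uparrow(r)$ has norm one, removes the spin-up atom at $r$, and commutes with $n_\downarrow(r)$. Thus

$$
|\langle d\,\psi_\uparrow(r)\rangle|^2\le\big(\sqrt{p_\downarrow p_2}+\sqrt{p_0p_\uparrow}\big)^2\le p_\uparrow+p_\downarrow=\langle S(r)^2\rangle.
$$

So $\int\langle S^2\rangle dr\ge P\langle N\rangle/4$. Inserting this in Eq. (3) proves the claim.

*Equation (14).* By Wick's theorem, $O-\langle\Omega|O|\Omega\rangle$ is a sum of normal-ordered products of bounded fields, with bounded coefficients. The number of terms depends only on $k$. Each has a particle or hole annihilator on its right, or a creator on its left.

Each expectation value is therefore at most a constant times $\rho(r_j)^{1/2}$, where $r_j$ is one of the $k$ points and $\rho$ is the local density of particles and holes. The $X$ average of $\rho$ is $\delta\sum_{K\sigma}\varphi(u-K)\tilde n_{K\sigma}\le\eta$. The Cauchy–Schwarz inequality then gives Eq. (14).

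*Equation (15).* Minimizing the BdG functional over the pair field replaces the interaction by $-\alpha\delta\sum_q|\langle f(q)\rangle|^2$. By the Cauchy–Schwarz inequality this is at least $-UN_{\rm pair}$. By Eq. (24), a mode with occupation $n$ then contributes at least

$$
(K^2-\mu)\,n-\tfrac U2\,n(1-n)\ge-\frac{(\mu+U/2-K^2)_+^2}{2U}.
$$

Summing over spins and integrating over $K$ gives Eq. (15).
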